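\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\e{\varepsilon}
\def\l{\lambda}
\def\z{\zeta}
\def\p{\partial}
\def\R{\mathbb{R}}
\def\Odr{\mathcal{O}}
\def\di{\,\mathrm{d}}
\def\iu{\mathrm{i}}
\def\E{\mathrm{e}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\allowdisplaybreaks

\begin{center}
\textbf{\Large On the eigenvalues in the interior lacunas of a
Schr\"odinger operator with a fast oscillating potential}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We count the eigenvalues of $-\frac{d^2}{dx^2}+V(x)+a(x/\e)$, with $a$
periodic and $V$ decaying, in the open interior lacunas of the essential
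spectrum. No lower bound on the length of a lacuna is assumed. The count and
the asymptotics are uniform in the number of the lacuna, under conditions on
the Fourier transforms of $V$ and $a$ whose orders are sharp. For
$V\in C_0^\infty$ we obtain complete expansions in every open lacuna. The
number of the eigenvalues in the first lacuna is then always constant for
small $\e$. For higher lacunas this is false: an eigenvalue can appear and
disappear infinitely often as $\e\to0$.
\end{abstract}

\section*{Introduction}

A decaying perturbation $V$ of a Hill operator preserves the essential
spectrum and can create eigenvalues in its lacunas. If $V$ has a finite first
moment, each lacuna contains finitely many eigenvalues and a distant one
contains at most two \cite{RB}. If also $\int V\ne0$, a distant open lacuna
contains exactly one \cite{Zh,GS}. Related results can be found in
\cite{F,BSTT}. Korotyaev \cite{K} found the leading asymptotics of these
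eigenvalues for compactly supported $V$. He also showed that a non-smooth $V$
with $\int V=0$ can put zero or two eigenvalues, as prescribed, into each
distant open lacuna. Small or rapidly oscillating localized perturbations of a
fixed periodic operator were studied in \cite{BG,DVW}.

This paper concerns the operator
\[
H_\e:=-\frac{d^2}{dx^2}+V(x)+a\Big(\frac x\e\Big)
\]
in $L_2(\R)$, where $a$ is 1-periodic and $\e$ is small. Its spectrum was
studied by Borisov \cite{B} for $V\in C_0^\infty(\R)$ and continuous $a$. For
this class his description of the semi-infinite lacuna is complete, and we do
not return to it. His results on the $n$-th interior lacuna
\cite[Theorems 1.4--1.7]{B} carry three restrictions. First, the $n$-th Fourier
coefficient of $a$ must be nonzero, so that the lacuna does not shrink as
$\e\to0$. For a trigonometric polynomial this leaves out all but finitely many
lacunas. Second, the range of $\e$ depends on $n$. Third, the existence for
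small $\e$ and the asymptotics of the eigenvalue at the right edge are
determined under the hypothesis that a certain formal series is nonzero.

We remove the first restriction. We remove the second one under conditions of
sharp order, and show that continuity of $a$ is not enough for this. We prove
that the third one is unnecessary for $n=1$ and cannot be dropped for large
$n$.

The results are stated in the first section. The second section contains
estimates for the periodic operator. In the third section we derive an
existence criterion, and in the fourth we evaluate it for $\int V=0$. Complete
expansions are constructed in the fifth section. The last two sections deal
with the critical case, in which the leading term of the criterion vanishes.

\section{Main results}

Throughout, $a$ and $V$ are real and nonzero, $a$ is 1-periodic, $0<\e\le1$,
and
\[
a\in L_1(0,1),\qquad \int_0^1a\di\xi=0,\qquad
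\|V\|_*:=\int_\R(1+|x|)|V|\di x<\infty .
\]
The operator $H_\e$ is defined by its quadratic form. We write $\|\cdot\|$ for
the norm in $L_2(\R)$ and put
\[
\hat a_m:=\int_0^1a(\xi)\E^{-2\pi\iu m\xi}\di\xi,\qquad
\hat V(\omega):=\int_\R V(x)\E^{-\iu\omega x}\di x,\qquad
W(x):=\int_{-\infty}^xV(t)\di t .
\]
For $n\ge1$ let $(\mu^-,\mu^+)=(\mu_n^-(\e),\mu_n^+(\e))$ be the $n$-th lacuna
of the essential spectrum, closed lacunas being counted, and let
$\gamma:=\mu^+-\mu^-$. All the statements refer to open lacunas, that is,
$\gamma>0$. The natural small parameter is
\[
h:=\frac1{2k}=\frac{\e}{2\pi n},\qquad\text{where}\quad k:=\frac{\pi n}{\e}.
\]

\begin{theorem}\label{th1}
There is $h_0>0$ such that for $h\le h_0$ the $n$-th lacuna contains at most
two eigenvalues $\l_-$, $\l_+$ of $H_\e$, and they are simple. Let $F_\pm$ be
the numbers defined in \eqref{F}. The eigenvalue $\l_-$ exists if and only if
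$F_->0$, and $\l_+$ exists if and only if $F_+<0$. Moreover,
\begin{gather}
\l_\pm=\mu^\pm\mp\tfrac14\gamma h^2F_\pm^2\big(1+\Odr(h)\big),\label{pos}\\
F_\pm=\int_\R V\di x\pm\int_\R V(x)\cos(2kx+2\alpha)\di x+\Odr(h),\label{F1}
\end{gather}
where $\alpha$ is the phase from Lemma~\ref{lm21}. The number $h_0$ and the
constants in the remainders depend only on $\|a\|_{L_1(0,1)}$ and $\|V\|_*$. In
particular, if $\int V\ne0$, there is $\e_0>0$ such that for $\e<\e_0$ every
open interior lacuna contains exactly one eigenvalue.
\end{theorem}

The error in \eqref{pos} is relative, so the formula remains informative
however small $\gamma$ and $F_\pm$ are. For $\e=1$ and $n\to\infty$ the theorem
gives back the counts of \cite{RB,Zh,GS} and the eigenvalue asymptotics of
\cite[Theorem 1.1]{K}. If $V$ is smooth and $\int V=0$, formula \eqref{F1} does
not determine the signs of $F_\pm$. The next theorem does.

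\begin{theorem}\label{th2}
Let $\int V=0$, $V'\in L_1(\R)$, and $\hat V(\omega)=o(\omega^{-2})$ as
$\omega\to\infty$. Let $n$ range over a fixed finite set or, if
$\hat a_m=\Odr(1/m)$, over all natural numbers. Then, uniformly in $n$,
\begin{equation}\label{F2}
F_\pm=h^2\big(\|V\|^2\mp2|\hat a_n|\,\|W\|^2+o(1)\big),\qquad\e\to0 .
\end{equation}
There is $\e_0>0$, independent of $n$, such that for $\e<\e_0$ the $n$-th
lacuna, if open, contains the eigenvalue $\l_-$. It contains exactly one
eigenvalue if $2|\hat a_n|\|W\|^2<\|V\|^2$, and exactly two if
$2|\hat a_n|\|W\|^2>\|V\|^2$.
\end{theorem}

The regularity assumptions hold, for example, if $V',V''\in L_1(\R)$ and $a$
has bounded variation. In particular, an open lacuna with $\hat a_n=0$ contains
exactly one eigenvalue. For the Mathieu potential $a=\cos2\pi\xi$ this applies
to all $n\ge2$ at once, while \cite{B} covers only $n=1$. For a fixed $n$ with
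$\hat a_n\ne0$ and $V\in C_0^\infty$, the last inequality is the condition for
a second eigenvalue found in \cite{B}.

Neither of the two decay conditions in Theorem~\ref{th2} can be relaxed.

\begin{theorem}\label{th3}
\textup{(1)} Let $\hat a_n\ne0$. There is a compactly supported Lipschitz
function $V$ with $\int V=0$ and $\hat V=\Odr(\omega^{-2})$ such that the
$n$-th lacuna contains no eigenvalues along one sequence $\e\to0$ and two
eigenvalues along another.

\textup{(2)} Let $0<L_m\to\infty$. There is a continuous $a$ with
$|\hat a_m|\le L_m/m$, $m\ge1$, which has the following property. If
$V\in C_0^\infty(\R)$ is even, $\int V=0$ and $\hat V(2\pi/\e)\ne0$, then
infinitely many open lacunas contain no eigenvalues of $H_\e$, and infinitely
many contain two.
\end{theorem}

Item (1) uses the same resonance as the examples in \cite{K}. In item (2) the
function $V$ is smooth, and the effect is due to the neighbouring harmonics of
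$a$. The remaining results concern the class considered in \cite{B}.

\begin{theorem}\label{th4}
Let $a$ be continuous, $V\in C_0^\infty(\R)$, and let $n$ be fixed. Then the
$n$-th lacuna is either closed for all small $\e$ or open for all small $\e$.
In the latter case there are formal series
$\sigma^\pm=\sum_{j\ge0}\sigma_j^\pm h^j$, determined by \eqref{rec}, such that
for each $N$, whenever $\l_\pm$ exists,
\begin{equation}\label{full}
\l_\pm=\mu^\pm\mp\gamma h^2\Big(\sum_{j<N}\sigma_j^\pm h^j+\Odr(h^N)\Big)^2 .
\end{equation}
If $\sigma_j^\pm$ is the first nonzero coefficient, then $\l_\pm$ exists for
all small $\e$ when $\pm\sigma_j^\pm>0$, and is absent for all small $\e$ when
$\pm\sigma_j^\pm<0$. The series $\sigma^\pm$ is zero if and only if
$F_\pm=\Odr(h^N)$ for all $N$.
\end{theorem}

By Theorems~\ref{th1} and~\ref{th2}, the series $\sigma^-$ is never zero, and
$\sigma^+$ can be zero only in the \emph{critical case}
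\[
\int_\R V\di x=0,\qquad 2|\hat a_n|\,\|W\|^2=\|V\|^2 .
\]
One could expect that even then some coefficient is nonzero, so that the number
of the eigenvalues in a lacuna always stabilizes as $\e\to0$. This is true for
the first lacuna and false in general.

\begin{theorem}\label{th5}
\textup{(1)} Let $a$ be continuous, $V\in C_0^\infty(\R)$, $n=1$, and let the
lacuna be open for small $\e$. Then $\sigma^+\ne0$, so the number of the
eigenvalues in this lacuna is the same for all small $\e$.

\textup{(2)} There is $n_0$ such that for each $n\ge n_0$ and
\begin{equation}\label{aex}
a(\xi)=2\cos2\pi n\xi+2\cos2\pi(n+1)\xi-2\cos2\pi\xi
\end{equation}
there exists a nonzero $V\in C_0^\infty(\R)$ with $\sigma^+=0$, for which the
$n$-th lacuna contains exactly one eigenvalue along one sequence $\e\to0$ and
exactly two along another.
\end{theorem}

In item (2) we have $\hat a_n=1$. Thus all the assumptions of
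\cite[Theorem 1.7]{B} hold except the one on the formal series, and that one
must fail. We do not know whether such examples exist for $2\le n<n_0$.

\begin{remark}
The numerical factors in \eqref{pos}--\eqref{F2} differ from those in the arXiv
version of \cite{B}. In Lemma 7.1 of that version the solution of $2u'=f$ lacks
a factor $1/4$. The sign conditions are not affected.
\end{remark}

\section{The periodic operator}

In this section we estimate the solutions of
\begin{equation}\label{hill}
-u''+a_\e u=\l u,\qquad a_\e(x):=a(x/\e),
\end{equation}
uniformly in the length of the lacuna. We use standard Floquet theory \cite{E}.
In Sections 2--4 the parameter $h$ is small, and the constants do not depend on
$\e$ and $n$. We write $[u,v]:=uv'-u'v$, and $\av{\cdot}$ denotes the mean over
a period.

Let $\phi_\pm$ be real solutions of \eqref{hill} with $\l=\mu^\pm$ such that
$\phi_\pm(x+\e)=(-1)^n\phi_\pm(x)$ and $\av{\phi_\pm^2}=1$. Each of them has
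$n$ zeros per period, and $\av{\phi_+\phi_-}=0$. Put $w:=[\phi_+,\phi_-]$, so
that $w'=\gamma\phi_+\phi_-$.

\begin{lemma}\label{lm21}
We have $\mu^\pm=k^2+\Odr(1)$. For a suitable sign of $\phi_-$ and some real
$\alpha=\alpha(n,\e)$,
\begin{equation}\label{phi}
\phi_+=\sqrt2\cos(kx+\alpha)+\Odr(\e h),\qquad
\phi_-=\sqrt2\sin(kx+\alpha)+\Odr(\e h).
\end{equation}
These formulas can be differentiated once, with errors $\Odr(\e)$. Moreover,
\begin{equation}\label{gam}
hw=1+\Odr(\e h),\qquad
\gamma=2\hat a_n\E^{-2\iu\alpha}+\Odr(\e h)=2|\hat a_n|+\Odr(\e h).
\end{equation}
\end{lemma}

\begin{proof}
The Pr\"ufer angle defined by $u=r\sin\varphi$, $u'=kr\cos\varphi$ obeys
$\varphi'=k+k^{-1}(\l-k^2-a_\e)\sin^2\varphi$. For
$\l=k^2\pm4\|a\|_{L_1(0,1)}$ we get
$\int_0^\e\sin^2\varphi\di x=\e(\frac12+\Odr(\e h))$. Hence
$\pm(\varphi(\e)-\varphi(0)-\pi n)>0$ for each initial angle. The increment of
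$\varphi$ increases with $\l$ and equals $\pi n$ for $\phi_\pm$. Therefore
$|\mu^\pm-k^2|\le4\|a\|_{L_1(0,1)}$.

By variation of constants we now have the following property.
\begin{itemize}
\item[$(*)$] For $\l\in[\mu^-,\mu^+]$ the transfer matrix of \eqref{hill} over
an interval of length at most $\e$, written for $(u,u'/k)$, differs by
$\Odr(\e h)$ from that of $u''+k^2u=0$.
\end{itemize}
Together with the normalization, this gives \eqref{phi} with possibly different
phases in the two formulas. By orthogonality the phases agree modulo $\pi$ up
to $\Odr(\e h)$. The formula for $w$ follows. Finally, substituting \eqref{phi}
into $(\mu^\pm-k^2)\av{\phi_\pm\E^{-\iu kx}}=\av{a_\e\phi_\pm\E^{-\iu kx}}$
gives $\mu^\pm-k^2=\pm\hat a_n\E^{-2\iu\alpha}+\Odr(\e h)$.
\end{proof}

For $\l\in[\mu^-,\mu^+]$ write the multipliers as $(-1)^n\E^{\pm\e\kappa}$,
$\kappa\ge0$. Let $\psi_R$ and $\psi_L$ be real Floquet solutions with the
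multipliers $(-1)^n\E^{-\e\kappa}$ and $(-1)^n\E^{\e\kappa}$. By the
\emph{coordinates} of a function $u$ we mean those of $(u(0),u'(0))$ in the
basis $(\phi_+(0),\phi_+'(0))$, $(\phi_-(0),\phi_-'(0))$. We normalize
$\psi_R$, $\psi_L$ to have unit coordinate vectors. Let $\mathcal K(\cdot,t)$
solve \eqref{hill} with $\mathcal K(t,t)=0$, $\p_x\mathcal K(t,t)=1$.

\begin{lemma}\label{lm22}
The solutions $\psi_R$, $\psi_L$ can be chosen continuous in
$\l\in[\mu^-,\mu^+]$. Each of the functions $\E^{\kappa x}\psi_R$ and
$\E^{-\kappa x}\psi_L$ has the form $\sqrt2\cos(kx+\mathrm{const})+\Odr(\e h)$,
and
\begin{gather}
\kappa=h\sqrt{(\mu^+-\l)(\l-\mu^-)}\,\big(1+\Odr(\e h)\big),\label{kap}\\
|\mathcal K(x,t)|+h|\p_x\mathcal K(x,t)|\le Ch(1+h|x-t|)\E^{\kappa|x-t|}.
\label{cauchy}
\end{gather}
\end{lemma}

\begin{proof}
Let $\Delta(\l)$ be half the trace of the monodromy matrix. In the complex disc
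$|\l-k^2|\le k/\e$, variation of constants gives
$\Delta=\cos(\e\sqrt\l)+\Odr(\e h)$. By the Cauchy estimate,
$(-1)^n\Delta''=-\e^2h^2(1+\Odr(\e h))$ in the lacuna. The function
$(-1)^n\Delta-1=\cosh\e\kappa-1$ vanishes at both edges. Hence it equals
$\frac12\e^2h^2(\mu^+-\l)(\l-\mu^-)(1+\Odr(\e h))$, which proves \eqref{kap}.

Write the monodromy matrix for $(u,u'/k)$ as $(-1)^n(\cosh\e\kappa+J)$. Then
$J^2=\sinh^2\e\kappa$, and $J=\Odr(\e h)$ by $(*)$. The lacuna being open,
$J\ne0$ at the edges as well. So the matrices $J\pm\sinh\e\kappa$ have rank one
on the closed lacuna, and their kernels are continuous in $\l$. The form of
$\psi_R$ and $\psi_L$ follows from $(*)$ and the Floquet property. The $N$-th
power of $\cosh\e\kappa+J$ equals
$\cosh N\e\kappa+J\sinh(N\e\kappa)/\sinh\e\kappa$, with the obvious limit at
$\kappa=0$. Its norm is at most $(1+C|N|\e h)\E^{|N|\e\kappa}$. With $(*)$ this
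gives \eqref{cauchy}.
\end{proof}

\section{Existence of the eigenvalues in an open lacuna}

Here we prove Theorem~\ref{th1}. For $\l\in[\mu^-,\mu^+]$ and $x\ge0$ consider
the equation
\[
f_R(x)=\psi_R(x)-\int_x^\infty\mathcal K(x,t)V(t)f_R(t)\di t .
\]
By \eqref{cauchy} its iterations converge uniformly in $\l$. The sum solves
$-f''+(a_\e+V)f=\l f$, its coordinates are continuous in $\l$, and
\begin{equation}\label{jost}
\E^{\kappa x}\big(|f_R-\psi_R|+h|f_R'-\psi_R'|\big)
\le Ch\int_x^\infty(1+t)|V(t)|\di t,\qquad x\ge0 .
\end{equation}
The solution $f_L$ is defined in the same way from $\psi_L$ on $x\le0$. Write
the coordinates of $f_R$ as $r(\cos\theta_R,\sin\theta_R)$, where $r=1+\Odr(h)$
and $\theta_R$ is continuous in $\l$. Define $\theta_L$ similarly and put
$\Theta:=\theta_R-\theta_L$. Inside the lacuna, $f_R$ and $f_L$ span the
solutions that are square integrable at $+\infty$ and at $-\infty$. Hence the
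eigenvalues are simple, and they are the points where $\Theta\in\pi\mathbb Z$.

\begin{lemma}\label{lm31}
Inside the lacuna,
$\Theta'(\l)=\big((\mu^+-\l)(\l-\mu^-)\big)^{-1/2}(1+\Odr(h))$.
\end{lemma}

\begin{proof}
Green's formula gives
\[
[f_R(\cdot,\l'),f_R(\cdot,\l)](0)=(\l-\l')\int_0^\infty f_R(x,\l')f_R(x,\l)\di x .
\]
Letting $\l'\to\l$ we get $r^2w(0)\theta_R'=\int_0^\infty f_R^2\di x$. By
Lemma~\ref{lm22} and \eqref{jost}, the last integral equals
\[
\int_0^\infty\E^{-2\kappa x}\big(1+\cos(2kx+\mathrm{const})+\Odr(h)\big)\di x
=\frac{1+\Odr(h)}{2\kappa}.
\]
The same computation applies to $-\theta_L'$. It remains to use \eqref{gam} and
\eqref{kap}.
\end{proof}

We now find $\Theta$ at the edges. To treat both at once, set
\[
(\mu,g,\phi,\phi_*):=(\mu^+,\gamma,\phi_+,\phi_-)\quad\text{or}\quad
(\mu^-,-\gamma,\phi_-,-\phi_+),\qquad \chi:=\frac{\phi_*}{hw}.
\]
In both cases $[\phi,\phi_*]=w$, and $\phi_*$ solves \eqref{hill} with
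$\l=\mu-g$. For a solution of $-u''+(a_\e+V)u=\mu u$ put $u_1:=[u,\phi_*]/w$
and $u_2:=h[\phi,u]$. Then $u=u_1\phi+u_2\chi$, and differentiation shows that
the column $c=(u_1,u_2)$ obeys
\begin{equation}\label{sys}
c'=hAc,\quad A:=VB+D,\quad
B:=\begin{pmatrix}-\phi\chi&-\chi^2\\ \phi^2&\phi\chi\end{pmatrix},\quad
D:=\begin{pmatrix}0&g\chi^2\\0&0\end{pmatrix}.
\end{equation}
Hence $y:=u_2/(hu_1)$ satisfies the Riccati equation
\begin{equation}\label{ric}
y'=V(\phi+h\chi y)^2-gh^2\chi^2y^2 .
\end{equation}

At $\l=\mu$ the solutions $\psi_R$ and $\psi_L$ equal $\pm\phi$. Changing the
signs, which preserves $\Theta$ modulo $\pi$, we take them equal to $\phi$. Let
$c_R$, $c_L$ be the columns corresponding to $f_R$, $f_L$. Let $y$ be built
from $c_L$ for $x<0$ and from $c_R$ for $x>0$. On these half-lines
$u_1=1+\Odr(h)$ by \eqref{jost}, $u_2$ vanishes at infinity, and
$u_2'=hV\phi u$. Therefore
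\begin{equation}\label{ybd}
|y(x)|\le CV_*(x),\qquad
V_*(x):=\int_{|t|\ge|x|}|V(t)|\di t,\qquad V_*\in L_1(\R)\cap L_\infty(\R).
\end{equation}
For the edge $\mu=\mu^\pm$ we define
\begin{equation}\label{F}
F=F_\pm:=y(-0)-y(+0)
=\int_\R\big(V\phi^2+2hV\phi\chi y+h^2(V-g)\chi^2y^2\big)\di x .
\end{equation}
Formula \eqref{F1} follows from \eqref{phi} and \eqref{ybd}. We denote the
determinant of two columns by $\wedge$. Since $A$ is traceless, $c_R\wedge c_L$
does not depend on $x$, and evaluating it at $x=0$ gives
\begin{equation}\label{det}
c_R\wedge c_L=hF\big(1+\Odr(h)\big).
\end{equation}

The ratio $y/w$ is the tangent of the polar angle of $(u,u')$ in the basis given
by $\phi$, $\phi_*$. Hence, modulo $\pi$,
\[
\Theta(\mu^\pm)\equiv\arctan\frac{y(+0)}{w(0)}-\arctan\frac{y(-0)}{w(0)}
=-hF_\pm\big(1+\Odr(h)\big).
\]
By Lemma~\ref{lm31}, $\Theta$ is strictly increasing, and its total increment is
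$\pi+\Odr(h)$. After subtracting a multiple of $\pi$ we therefore have
\[
\Theta(\mu^-)=-hF_-(1+\Odr(h)),\qquad\Theta(\mu^+)=\pi-hF_+(1+\Odr(h)).
\]
Inside the lacuna $\Theta$ takes the value $0$ if and only if $F_->0$, and the
value $\pi$ if and only if $F_+<0$. It takes no other value in $\pi\mathbb Z$.
Call the corresponding points $\l_-$ and $\l_+$. Integrating
Lemma~\ref{lm31} from the edge gives
$2\arcsin\sqrt{|\l_\pm-\mu^\pm|/\gamma}=h|F_\pm|(1+\Odr(h))$, which implies
\eqref{pos}. The last assertion of Theorem~\ref{th1} follows from \eqref{F1},
the Riemann--Lebesgue lemma and the bound $h\le\e/2\pi$. The theorem is proved.

\section{Perturbations with zero mean}

In this section we prove Theorems~\ref{th2} and~\ref{th3}. Put
$\omega_m:=2\pi m/\e$.

\begin{lemma}\label{lm41}
Let $\int V=0$, $V'\in L_1(\R)$ and $\hat V=\Odr(\omega^{-2})$. Then, as
$h\to0$,
\[
\frac{F_\pm}{h^2}=\|V\|^2\mp\gamma\|W\|^2
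\pm\frac1{h^2}\int_\R V\cos(2kx+2\alpha)\di x\pm\Sigma_n+\Odr(\e)+o(1),
\]
where
\[
\Sigma_n:=\sum_{m\ne0,\pm n}\frac nm\,
\frac{\hat a_{m-n}\E^{2\iu\alpha}-\hat a_{m+n}\E^{-2\iu\alpha}}{1-m^2/n^2}\,
\hat V(-\omega_m).
\]
\end{lemma}

\begin{proof}
We begin with the last two terms in \eqref{F}. Let $\vartheta:=2kx+2\alpha$ for
the right edge and $\vartheta:=2kx+2\alpha-\pi$ for the left one. Then
$\vartheta'=1/h$ and, up to $\Odr(\e h)$,
\begin{equation}\label{prod}
\phi^2=1+\cos\vartheta,\qquad\phi\chi=\sin\vartheta,\qquad
\chi^2=1-\cos\vartheta .
\end{equation}
Let $\mathcal If(x):=\int_{-\infty}^xf$ for $x<0$ and
$\mathcal If(x):=-\int_x^\infty f$ for $x>0$. Then $\mathcal IV=W$ and
$|W|\le V_*$. For each $f\in L_1(\R)$ the function
$\mathcal I(f\E^{\iu\vartheta})$ tends to zero uniformly. Applying $\mathcal I$
to \eqref{ric}, we first get $y=W+o(1)$ uniformly in $x$, and hence
$\mathcal I(V\phi\chi y)=o(1)$. Since
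$\mathcal I(V\cos\vartheta)=hV\sin\vartheta-h\mathcal I(V'\sin\vartheta)$, we
then get
\[
y=W+hV\sin\vartheta+\Odr(\e h)+o(h).
\]
As $(VW)'\in L_1(\R)$, we have $\int VW\sin\vartheta\di x=o(h)$. Using also
\eqref{ybd} and $\int VW^2\di x=0$, we obtain
\[
2h\int_\R V\phi\chi y\di x=h^2\big(\|V\|^2+\Odr(\e)+o(1)\big),\qquad
\int_\R(V-g)\chi^2y^2\di x=-g\|W\|^2+o(1).
\]

It remains to find $\int V\phi^2\di x=\sum_m\Phi_m\hat V(-\omega_m)$. Here
$\Phi:=\phi^2$, and $f_m:=\av{f\E^{-\iu\omega_mx}}$ for an $\e$-periodic $f$.
The term $m=0$ vanishes. By \eqref{prod}, the terms $m=\pm n$ give
$\int V\cos\vartheta\di x+\Odr(\e h^3)$. For the other terms put
$q:=a_\e+k^2-\mu$ and use the identity
$\Phi'''+4k^2\Phi'=2(q\Phi)'+2q\Phi'$, which holds in the sense of
distributions. It yields
\[
h^{-2}(1-m^2/n^2)\Phi_m=2(q\Phi)_m+\frac{2(q\Phi')_m}{\iu\omega_m}.
\]
By Lemma~\ref{lm21}, $\Phi'=-2k\sin\vartheta+\Odr(\e)$. So for $m\ne0,\pm n$
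the right-hand side equals
\[
\pm\frac nm\big(\hat a_{m-n}\E^{2\iu\alpha}-\hat a_{m+n}\E^{-2\iu\alpha}\big)
+\Odr(1).
\]
The errors contribute $\Odr(\e^2h^2)$ in total, because
\begin{equation}\label{sum}
\sum_{m\ne0,\pm n}\frac{|\hat V(\omega_m)|}{|1-m^2/n^2|}
\le C\e^2\sum_{m\ne0,\pm n}\Big|\frac1{m^2}+\frac1{n^2-m^2}\Big|\le C\e^2 .
\end{equation}
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
The numbers $n|\hat a_{m\pm n}|/|m|$, $m\ne0,\pm n$, are bounded. This is clear
for bounded $n$. If $\hat a_m=\Odr(1/m)$, it follows from
$n\le2|m|\,|m\pm n|$. Thus $\Sigma_n=\Odr(\e^2)$ by \eqref{sum}. The
oscillatory integral in Lemma~\ref{lm41} is $o(h^2)$, and \eqref{F2} follows
from \eqref{gam}. Since $\hat a_n\to0$, the nonzero numbers among
$\|V\|^2-2|\hat a_n|\|W\|^2$ are bounded away from zero. Hence
Theorem~\ref{th1} gives the count with a single $\e_0$.
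\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
(1) Take a nonzero continuous piecewise linear function $V_1$ with zero integral
and compact support in $(0,\infty)$, so that $V_1''=\sum d_j\delta(x-x_j)$ is a
finite sum. Put $V=sV_1$, $s>0$. By \eqref{gam} and Lemma~\ref{lm41},
\[
h^{-2}F_\pm=\mp s\sum_jd_j\cos\Big(\frac{x_j}h+\arg\hat a_n\Big)
+s^2\big(\|V_1\|^2\mp2|\hat a_n|\|W_1\|^2\big)+o(1),
\]
where $W_1=W/s$. The sum over $j$ is a nonzero almost periodic function of
$1/h$ with zero mean. Its upper limit as $h\to0$ is positive and its lower
limit is negative. So for small $s$ we have $F_-<0<F_+$ along one sequence and
$F_+<0<F_-$ along another.

(2) Choose $n_1\ge4$ and $n_{j+1}\ge4n_j$ so that $L_{n_j}\ge2j$ and
$L_{n_j+1}\ge2j$. Put
\[
a(\xi):=\sum_{j\ge1}\frac{2j}{n_j}
\big(\cos2\pi n_j\xi+(-1)^j\cos2\pi(n_j+1)\xi\big).
\]
Fix $\e$ and let $n=n_j$, $j\to\infty$. By \eqref{gam} the lacuna is open for
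large $j$, and $\E^{2\iu\alpha}\to1$. The terms of $\Sigma_n$ with
$|m|\ge n/2$ have a bounded sum by \eqref{sum}. Of the other terms only those
with $m=\pm1$ are nonzero. Hence
\[
h^{-2}F_\pm=\mp2(-1)^jj\,\hat V(2\pi/\e)\,(1+o(1)),
\]
and Theorem~\ref{th1} completes the proof.
\end{proof}

\section{Complete asymptotics for the eigenvalues}

In this section we prove Theorem~\ref{th4}. From now on $a$ is continuous, $n$
is fixed, and $V\in C_0^\infty(-x_0,x_0)$. As in \cite{B}, we use two-scale
expansions. We apply them to the Riccati equation, which requires no division
by $\gamma$.

According to \cite[Lemma 2.1]{B}, the numbers $\e^2\mu^\pm$ are holomorphic in
$\e^2$ near zero, and the orthonormal eigenfunctions $\phi_\pm$, as functions of
$x/\e$, can be chosen holomorphic in $\e^2$ in the norm of $C^2[0,1]$. This
gives the first assertion of the theorem. Put $\z:=x/h$. Then $g$, $\phi^2$,
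$\phi\chi$, $\chi^2$ are $2\pi n$-periodic in $\z$ and holomorphic in $h^2$ in
the $C^1$-norm. At $h=0$ formulas \eqref{prod} are exact, with
$\vartheta=\z+\mathrm{const}$.

We treat $x\in[-x_0,x_0]$ and $\z$ as independent variables, and $\av{\cdot}$
now denotes the mean in $\z$. Let $Sf$ be the $\z$-antiderivative of $f-\av f$
with zero mean, and let $\nabla:=\p_x+h^{-1}\p_\z$. For a formal power series
$G$ in $h$ put
\begin{equation}\label{P}
\mathcal PG:=\int_{-x_0}^x\av G\di x+h\sum_{r\ge0}(-h\p_x)^rS^{r+1}G .
\end{equation}
Then $\nabla\mathcal PG=G$. The periodic formal solutions of $\nabla f=0$ are
the series with constant coefficients. Hence $\mathcal PG$ is the only periodic
formal solution of $\nabla f=G$ with zero mean at $x=-x_0$.

Let $\l=\mu-gh^2\sigma^2$, with $\sigma$ in a fixed large interval. This amounts
to adding $gh^2\sigma^2$ to $V$, so \eqref{ric} becomes
\begin{equation}\label{ric2}
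y'=\mathcal N(y):=(V+gh^2\sigma^2)(\phi+h\chi y)^2-gh^2\chi^2y^2 .
\end{equation}
First let $V=0$ and $y=\sigma z$. With
$\mathcal E(z):=(\phi+h\sigma\chi z)^2-\chi^2z^2$, we get a periodic solution if
\[
z-\av z=gh^3\sigma S\mathcal E(z),\qquad\av{\mathcal E(z)}=0 .
\]
At $h=0$ this system has the solution $z=1$, and its linearization
$\dot z\mapsto(\dot z-\av{\dot z},-2\av{\chi^2\dot z})$ there is invertible. The
implicit function theorem gives a solution $Z(\z,\sigma,h)=1+\Odr(h)$
holomorphic in $\sigma$ and $h$. Put $y^l:=\sigma Z(\z,\sigma,h)$ and
$y^r:=-\sigma Z(\z,-\sigma,h)$. For $\sigma\ne0$ these are distinct periodic
solutions, so they correspond to the two Floquet solutions of \eqref{hill}.
They are interchanged by $\sigma\mapsto-\sigma$.

Now let $y$ solve \eqref{ric2} with $y=y^l$ at $x=-x_0$, and let
$\mathcal G(\sigma,h)$ be the value of $y-y^r$ at $x=x_0$. For bounded $y$ the
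derivatives of $\mathcal N$ in $y$ and $\sigma$ are $\Odr(h)$. So $y$ exists on
the whole segment, and, using \eqref{det},
\begin{equation}\label{G}
\p_\sigma\mathcal G=2+\Odr(h),\qquad\mathcal G(0,h)=F\big(1+\Odr(h)\big).
\end{equation}
If $\l_\pm$ exists, the corresponding value of $\sigma^2$ is bounded by
\eqref{pos}. We choose the sign of $\sigma$ so that $y^l$ corresponds to the
solution decaying at $-\infty$. Then $\mathcal G(\sigma,h)=0$.

Define formal series $Y$ and $\sigma=\sigma^\pm$ by
\begin{equation}\label{rec}
Y=\av{y^l}+\mathcal P\mathcal N(Y),\qquad\av Y\big|_{x=x_0}=\av{y^r}.
\end{equation}
Since $Y$ enters $\mathcal N(Y)$ with a factor $h$, the first equation
determines the coefficients of $Y$ recursively as holomorphic functions of
$\sigma$. The second one has the form $2\sigma+\int V+h(\cdots)=0$, and it
determines the coefficients $\sigma_j^\pm$ recursively. On an interval where
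$V=0$, a formal solution of $\nabla Y=\mathcal N(Y)$ is determined by its mean
at one point. Hence $Y=y^l$ near $-x_0$ and $Y=y^r$ near $x_0$, as formal
series.

Let $\sigma^{(N)}:=\sum_{j<N}\sigma^\pm_jh^j$. Truncate $Y$ after the order
$h^N$ and set $\z=x/h$. The result satisfies \eqref{ric2} with
$\sigma=\sigma^{(N)}$, and both boundary conditions, up to $\Odr(h^N)$. By
Gronwall's inequality $\mathcal G(\sigma^{(N)},h)=\Odr(h^N)$. Now \eqref{G}
shows that a root of $\mathcal G$ equals $\sigma^{(N)}+\Odr(h^N)$, which proves
\eqref{full}. It also shows that
\[
F=-2\sigma^{(N)}\big(1+\Odr(h)\big)+\Odr(h^N).
\]
The remaining assertions of Theorem~\ref{th4} follow from this formula and
Theorem~\ref{th1}.

\section{The critical case in the first lacuna}

In this section we estimate the coefficients of high order and prove item (1) of
Theorem~\ref{th5}. We work at the right edge, and $n$ is arbitrary until the
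last proof of the section.

Expand $A=\sum_lh^{2l}A_l$, $A_l=VB_l+D_l$, and let $e_1,e_2$ be the standard
columns. The matrix $A_0$ is $2\pi$-periodic in $\z$. We have $\av{\phi^2}=1$,
and $\phi\chi=w'/(h\gamma w)$ has zero mean. Therefore
\begin{equation}\label{mean}
\av{B_0}e_1=e_2,\qquad\av{B_l}e_1=0,\quad l\ge1 .
\end{equation}
Let $c=\sum_jh^jc_j(x,\z)$ be the formal solution of \eqref{sys} defined by
$c=e_1+h\mathcal PAc$. Near $x=-x_0$ we have $c=e_1$. Near $x=x_0$ the second
component of $c$ is annihilated by $\nabla$, so it is a series
$\sum_j\beta_jh^j$ with constant coefficients. The truncation
$P_N:=\sum_{j\le N+1}h^jc_j$ has the residual
\begin{equation}\label{res}
r_N:=(\nabla-hA)P_N=h^{N+1}\p_xc_{N+1}
-\sum_{i\le N+1,\ i+2l\ge N}h^{i+2l+1}A_lc_i .
\end{equation}
Integrating $(c_R\wedge P_N)'=c_R\wedge r_N$ with $\z=x/h$, we get
\begin{equation}\label{exact}
c_R\wedge c_L=\sum_{j\le N+1}\beta_jh^j-\int_{-x_0}^{x_0}c_R\wedge r_N\di x .
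\end{equation}
By \eqref{det} and Theorem~\ref{th4}, $\sigma^+=0$ if and only if all the
$\beta_j$ vanish.

The next identity is a version of Wigner's ``$2n+1$ rule'' in perturbation
theory. Let $\delta_j$ be the mean of the first component of $c_j$ at $x=x_0$,
so that $\delta_0=1$.

\begin{lemma}\label{lm61}
For $N\ge0$ put
$Q_N:=\sum_{i=0}^{N+1}(\delta_i\beta_{2N+3-i}-\beta_i\delta_{2N+3-i})$. Then
\[
Q_N=\int_{-x_0}^{x_0}\Big\langle c_{N+2}\wedge\p_\z c_{N+2}
+\sum_{\substack{i,j\le N+1\\ i+j+2l=2N+2}}c_i\wedge A_lc_j\Big\rangle\di x .
\]
\end{lemma}

\begin{proof}
Let $\mathcal D:=\nabla-hA$, $P:=P_N$ and $\widetilde P:=c-P$. Since $A$ is
traceless and $\mathcal DP=-\mathcal D\widetilde P$, we have
$\nabla(P\wedge\widetilde P)=\widetilde P\wedge\mathcal D\widetilde P
-P\wedge\mathcal DP$. Average in $\z$, integrate in $x$, and compare the
coefficients of $h^{2N+3}$.
\end{proof}

For a function $f(x,\z)$, let $\|f\|$ be the $L_2(-x_0,x_0)$-norm of its Wiener
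norm in $\z$, that is, of the sum of the moduli of its Fourier coefficients.
This norm controls the mean square of $f$ in $(x,\z)$ as well as the $L_2$-norm
of $f(x,x/h)$. The norm of $S$ is $n$, and on $2\pi$-periodic functions it is
$1$. Fix $R\ge1$ such that the Wiener norms of $B_l$ and $D_l$ are at most
$R^{l+1}$. We use one of two sequences of weights:
\begin{itemize}
\item[(a)] $n=1$ and $M_t=M_0\,t!\,\rho^t(t+1)^{-2}$, where $M_0\ge1$ and $\rho$
is large;
\item[(b)] $n\ge2$ and $M_t=d^{(t+1)/2}n^{t(t+1)/4}$, where $d\ge1$.
\end{itemize}
Set $M_t:=M_0$ for $t<0$. Until the end of the section, constants may depend on
$a$, $n$, $x_0$, $M_0$ and a bound for $\max|V|$, but not on $t$, $N$ or $\rho$.
In both cases one checks directly that $M_t$ is nondecreasing and
\begin{equation}\label{wt}
\sum_{r=0}^t\binom trM_rM_{t-r}\le CM_t,\qquad
\sum_{l=0}^{t+2}R^lM_{t-l}\le CM_t,\qquad n^tM_{t-2}\le CM_t .
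\end{equation}
The numbers $\eta_t:=tM_{t-1}/M_t$, $t\ge1$, are at most $4/\rho$ in case (a),
and they are summable in case (b).

\begin{lemma}\label{lm62}
Let $N\ge3$ and $\|V^{(t)}\|\le M_t$ for $t\le N$, where $V$ may be
complex-valued. Put
\[
U:=(-1)^N\big(V^{(N)}S^{N+1}B_0e_1+V^{(N-2)}S^{N-1}B_1e_1\big).
\]
Then $\|c_j\|\le CM_{j-2}$ for $j\le N+2$, $\|U\|+\|\p_\z U\|\le CM_N$, and
\begin{gather}
\|\p_xc_{N+1}+\p_\z U\|\le C\eta_NM_N,\label{cU}\\
Q_N=\int_{-x_0}^{x_0}\av{U\wedge\p_\z U}\di x+\Odr(\eta_NM_N^2).\label{QU}
\end{gather}
\end{lemma}

\begin{proof}
For a formal series $f=\sum h^jf_j$ put
$|f|_t:=\max_{j+s\le t}\nu^{-j}\|\p_x^sf_j\|$. Let $\widetilde A:=(A-A_0)/h^2$.
We consider $T_0:=h\mathcal PA_0$ on $2\pi$-periodic series with $\nu=1$, and
$T:=h\mathcal PA$, $\widetilde T:=h\mathcal P\widetilde A$ on all series with
$\nu=n$. Each of these three operators has the following property, stated for
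$T$ and $1\le t\le N$:
\begin{equation}\label{T}
|f|_r\le KM_r\ \text{ for all } r<t\quad\Longrightarrow\quad
|Tf|_t\le CKtM_{t-1}=CK\eta_tM_t .
\end{equation}
Indeed, $\max|V^{(r)}|\le CM_{r+1}$ for $r<N$, and
$\binom sr\le\binom{s+1}{r+1}$. So the Leibniz rule and \eqref{wt} give
$|Af|_{t-2}\le CKM_{t-1}$ for $t\ge2$. Let $j+s\le t$. By \eqref{P}, the
function $\nu^{-j}\p_x^s(Tf)_j$ is a sum of at most $t$ terms. Each is bounded
by $|Af|_{t-2}$, except for the integral of $\av{(Af)_{j-1}}$ when $s=0$. That
term contains no derivatives and is bounded by
$CK\sum_{2l<t}R^lM_{t-1-2l}\le CKM_{t-1}$. This proves \eqref{T}. Note also that
$|Tf|_0=0$.

Suppose that $f=G+Tf$ and $|G|_t\le CM_t$ for $t\le N$. The factor $C\eta_t$ in
\eqref{T} is at most $\frac12$ for all $t$ in case (a), and for all but finitely
many $t$ in case (b). Induction in $t$ therefore gives
\begin{equation}\label{sol}
|f|_t\le CM_t,\qquad|f-G|_t\le CtM_{t-1},\qquad t\le N .
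\end{equation}
The same holds for $T_0$.

Put $\Lambda_l:=\sum_r(-h)^rV^{(r)}S^{r+1}B_le_1$. Then
$|\Lambda_l|_t\le CR^lM_t$ with $\nu=n$, and for $l=0$ also with $\nu=1$. By
\eqref{mean},
\[
T_0e_1=hWe_2+h^2\Lambda_0,\qquad
\widetilde Te_1=h^2\sum_{l\ge1}h^{2l-2}\Lambda_l .
\]
Next, $\max|W^{(r)}|\le CM_r$, so $\|(VW)^{(r)}\|+\|W^{(r)}\|\le CM_r$ by
\eqref{wt}. It follows from \eqref{P} that
\[
T_0(e_1+hWe_2)=hWe_2+h^2(\Lambda_0+E_0),\qquad
\widetilde T(e_1+hWe_2)=h^2(\Lambda_1+E_1),
\]
where $|E_0|_t\le CM_{t-1}$ with $\nu=1$, and $|E_1|_t\le CM_{t-1}$ with
$\nu=n$. Define $f^0$ and $f^1$ by
\[
f^0=\Lambda_0+E_0+T_0f^0,\qquad f^1=\Lambda_1+E_1+\widetilde Tf^0+Tf^1 .
\]
Since $T=T_0+h^2\widetilde T$, we have $c=e_1+hWe_2+h^2f^0+h^4f^1$. By
\eqref{T} and \eqref{sol},
\[
|f^0-\Lambda_0|_t\le C(t+1)M_{t-1}\quad(\nu=1),\qquad
|f^1-\Lambda_1|_t\le C(t+1)M_{t-1}\quad(\nu=n).
\]
We use the first estimate for $t\le N$ and the second for $t\le N-2$. The powers
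of $n$ are absorbed by the last inequality in \eqref{wt}. This gives the bounds
for $c_j$ and $U$, the estimate \eqref{cU}, and $\|c_{N+2}-U\|\le C\eta_NM_N$.

The equation $\p_\z c_{N+2}=-\p_xc_{N+1}+\sum_lA_lc_{N-2l}$ now gives
$\|\p_\z(c_{N+2}-U)\|\le C\eta_NM_N$. Finally, the sum over $i,j$ in
Lemma~\ref{lm61} contributes at most
$C\big(\sum_{i\le N+1}R^{N+1-i}M_{i-2}\big)^2\le CM_{N-1}^2$. This proves
\eqref{QU}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th5}, item \textup{(1)}]
Let $M_0:=1+\|V\|$ and
\[
\rho_t:=\Big(\frac{(t+1)^2\|V^{(t)}\|}{M_0\,t!}\Big)^{1/t},\qquad t\ge1 .
\]
A nonzero compactly supported function is not analytic, so the sequence $\rho_t$
is unbounded. Choose $N\ge3$ such that $\rho:=\rho_N=\max_{t\le N}\rho_t$ is
large. With the weights (a) we have $\|V^{(t)}\|\le M_t$ for $t\le N$, with
equality at $t=N$. By \eqref{prod}, $B_0e_1=e_2+(-\sin\vartheta,\cos\vartheta)$,
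and hence $S^{N+1}B_0e_1\wedge S^NB_0e_1=1$. The second term of $U$ and its
$\z$-derivative are $\Odr(M_{N-2})$, because $n=1$. So \eqref{QU} gives
\[
Q_N=M_N^2\big(1+\Odr(1/\rho)\big)\ne0 .
\]
By the definition of $Q_N$, some $\beta_j$ is nonzero.
\end{proof}

\section{The critical case in higher lacunas}

Here we prove item (2) of Theorem~\ref{th5}. For $n\ge2$ the second term of $U$
carries a factor of order $n^N$, and its contribution to $Q_N$ can cancel that
of the first term. This requires $\|W^{(j)}\|^2$ to grow roughly like
$n^{j^2/2}$, as the log-normal moments in Stieltjes' classical example do. We
first find the quadratic part of $Q_N$, then make all the $Q_N$ vanish by a
fixed point argument, and finally determine the sign of $F_+$.

Let $a$ be given by \eqref{aex}, that is,
$a=2\cos\z+2\cos(1+\frac1n)\z-2\cos\frac\z n$. Let $V=W'$ with
$W\in C_0^\infty(-x_0,x_0)$, and put $m_i:=\|W^{(i)}\|^2$. In this section the
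constants are independent of $n$ unless stated otherwise. Each $Q_N$ is a
continuous polynomial functional of $V\in C_0^\infty(-x_0,x_0)$.

\begin{lemma}\label{lm71}
For large $n$ there is a number $d=2+\Odr(1/n)$ with the following property. Put
\[
\bar m_j:=d^jn^{j(j-1)/2},\qquad X_j:=m_j/\bar m_j\quad(j\ge0),\qquad
X_{-1}:=X_0 .
\]
For $j\ge1$ the functional $Q_{j-1}$ has no terms of degree less than two, and
its quadratic part satisfies
\[
\big|Q^{(2)}_{j-1}/\bar m_j-(X_j-X_{j-2})\big|\le C^jn^{-j/3}\max_{i<j}X_i .
\]
\end{lemma}

\begin{proof}
For $V=0$ we have $c=e_1$. Write the part of $c$ that is linear in $V$ as
$(\widetilde Y,hY)$. Then
\[
Y=\mathcal P(V\phi^2)=\sum_{r\ge0}(-h)^rW^{(r)}\Psi_r,\qquad
\Psi_0:=1,\quad\Psi_r:=-S^r(\phi^2)\ \ (r\ge1),
\]
and $\nabla\widetilde Y=-hV\phi\chi+gh^2\chi^2Y$. As $Y$ vanishes near
$\pm x_0$, the $\beta_j$ start at degree two. The $\delta_j$ with $j\ge1$ have
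no constant term, so $Q^{(2)}_{j-1}=\beta^{(2)}_{2j+1}$. Using
$\nabla Y=V\phi^2$ and integrating by parts, we get
\[
\sum_j\beta_j^{(2)}h^j=h\int\av{V\phi^2\widetilde Y+hV\phi\chi Y}\di x
=h^2\int\av{2V\phi\chi Y-gh\chi^2Y^2}\di x=\sum_{i\ge0}h^{2i+1}m_iK_i,
\]
where
\begin{equation}\label{K}
K_i:=2(-1)^i\av{\phi\chi\Psi_{2i-1}}
-gh^2\sum_{r=0}^{2i}(-1)^{i+r}\av{\chi^2\Psi_r\Psi_{2i-r}},\qquad\Psi_{-1}:=0 .
\end{equation}
With $K_i=\sum_lK_{i,l}h^{2l}$ this gives
$Q^{(2)}_{j-1}=\sum_{l=0}^jK_{j-l,l}m_{j-l}$. We claim that
\begin{equation}\label{Kil}
\begin{gathered}
K_{0,1}=-2,\qquad K_{0,2}=-4n+\Odr(1),\qquad
|K_{i,l}|\le C(i+1)n^{2i-1}(Cn)^l,\\
K_{i,0}=1,\qquad K_{i,1}=\Odr(i),\qquad
K_{i,2}=-d^2n^{2i+1}+\Odr(4^in^2),\qquad i\ge1 .
\end{gathered}
\end{equation}

The edge eigenfunctions satisfy $(\p_\z^2+\frac14)\phi=h^2(a+k^2-\mu)\phi$.
Since $a$ is even, we solve this equation separately for even and odd functions.
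We write $\phi=\phi_0+\varphi$ before normalization, where
$\phi_0=\sqrt2\cos\frac\z2$ or $\sqrt2\sin\frac\z2$, $\varphi\perp\phi_0$, and
$\mu-k^2=\av{a\phi\phi_0}$. By variation of constants on a period $2\pi n$, the
inverse of $\p_\z^2+\frac14$ on the complement of $\phi_0$ has norm $\Odr(n)$
from $C$ to $C^1$. By the contraction principle, $\phi_\pm$, $\chi$ and $g$ are
holomorphic in $h^2$ and uniformly bounded in a disc $|h^2|\le1/(Cn)$. In this
disc $|K_i|\le C(i+1)n^{2i-1}$, and the Cauchy estimate gives the bound for
$K_{i,l}$.

Denote the coefficient of $h^{2l}$ by $(\cdot)_l$, and put
$\z_\pm:=(\frac12\pm\frac1n)\z$. We have
\begin{align*}
a\cos\tfrac\z2&=\cos\tfrac\z2-\cos\z_-+\cos\tfrac{3\z}2+\cos(\z+\z_+),\\
a\sin\tfrac\z2&=-\sin\tfrac\z2-2\sin\z_+-\sin\z_-+\sin\tfrac{3\z}2+\sin(\z+\z_+).
\end{align*}
Thus $(g)_0=2$, and $\phi_+$ is the even eigenfunction. Up to trigonometric
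polynomials with bounded coefficients,
\[
(\phi_+)_1=-\sqrt2\,n\cos\z_-,\qquad(\phi_-)_1=\sqrt2\,n(2\sin\z_+-\sin\z_-).
\]
It follows that $(\mu^+-k^2)_1=n+\Odr(1)$ and $(\mu^--k^2)_1=-3n+\Odr(1)$, so
$(g)_1=4n+\Odr(1)$. Also $(hw)_1=-2\cos\z$, because this function has zero mean
and $\p_\z(hw)=h^2g\phi_+\phi_-$. Hence $(\phi^2)_1$, $(\phi\chi)_1$ and
$(\chi^2)_1$ contain only the frequencies $0,1,2$, with coefficients $\Odr(1)$,
and the frequencies $\frac1n$, $1\pm\frac1n$, $2+\frac1n$, with coefficients
$\Odr(n)$. The terms of frequency $\frac1n$ are
\begin{equation}\label{low}
(-2n+\Odr(1))\cos\frac\z n\ \text{ in }(\phi^2)_1,\qquad
(2n+\Odr(1))\sin\frac\z n\ \text{ in }(\phi\chi)_1 .
\end{equation}

If a product contains only one factor of positive order, only the integer
frequencies of that factor contribute to the mean. Together with \eqref{prod},
this gives the formulas for $K_{i,0}$, $K_{i,1}$, $K_{0,1}$ and $K_{0,2}$. It
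also shows that, for $i\ge1$,
\[
K_{i,2}=2(-1)^{i+1}\av{(\phi\chi)_1S^{2i-1}(\phi^2)_1}+\Odr(n^2+in),
\]
since the coefficients of second order are $\Odr(n^2)$ by the Cauchy estimate.
By \eqref{low}, the frequency $\frac1n$ contributes $-d^2n^{2i+1}$, where
$d^2=4+\Odr(1/n)$ does not depend on $i$. The other nonzero frequencies are at
least $\frac12$ and contribute $\Odr(4^in^2)$. This proves \eqref{Kil}.

Now divide $\sum_lK_{j-l,l}m_{j-l}$ by $\bar m_j$. For $j=1,2$ the lemma follows
at once, with an error $\Odr(1/n)\max X_i$. Let $j\ge3$. The term $l=0$ is
$X_j$, and the term $l=1$ is $\Odr(jn^{1-j})X_{j-1}$. The term $l=2$ is
$-X_{j-2}(1+\Odr(4^jn^{5-2j}))$. For $l\ge3$ and $i=j-l$ we use
$\bar m_i/\bar m_j\le n^{-li-l(l-1)/2}$. The total power of $n$ is then
\[
2i-1+l-li-\tfrac12l(l-1)=-(l-2)i-1-\tfrac12l(l-3)\le2-j .
\]
Each of the exponents $1-j$, $5-2j$, $2-j$ is at most $-j/3$.
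\end{proof}

We turn to the construction of $W$. Let $G\ge0$ be supported in $[-1,1]$, with
$\|G\|=1$ and $\|G^{(r)}\|\le(Cr^2)^r$ for $r\ge1$. A multiple of
$\exp(-1/(1-x^2))$ will do. Put $x_0:=n+1$, $G_n(x):=n^{-1/2}G(x/n)$, and
\[
\Omega_i:=(dn^{i-1/2})^{1/2},\qquad
w_i:=\bar m_i^{1/2}\Omega_i^{-i}\sqrt2\,G_n\sin\Omega_ix,\qquad
W_v:=\sum_{i\ge0}(-1)^iv_iw_i .
\]
Here $v=(v_i)_{i\ge0}$ ranges over the product $\mathcal V$ of the segments
$[\frac12,2]$. Since $\bar m_i\Omega_i^{2(j-i)}=\bar m_jn^{-(i-j)^2/2}$, the
Leibniz rule gives
\[
\|w_i^{(j)}\|\le\sqrt2\,\bar m_j^{1/2}n^{-(i-j)^2/4}
\Big(1+\frac{Cj^2}{n\Omega_i}\Big)^j .
\]
For $i\ge j/2$ the last factor tends to $1$ as $n\to\infty$, uniformly in $i$
and $j$. For $i<j/2$ and large $n$ it is at most
$(1+j^2)^j\le\E^{4(i-j)^2}$. So the series converges with all derivatives,
uniformly in $v$, and $v\mapsto W_v\in C_0^\infty(-x_0,x_0)$ is continuous in
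the product topology. The same estimates show that in $L_2(\R)$
\begin{equation}\label{Wj}
\bar m_j^{-1/2}W_v^{(j)}
=(-1)^jv_j\sqrt2\,G_n\sin\Big(\Omega_jx+\frac{\pi j}2\Big)+o(1),
\qquad n\to\infty,
\end{equation}
uniformly in $j\ge0$ and $v$. Let $X_j(v)$ be the numbers $X_j$ for $W=W_v$. As
$n\Omega_j\ge n^{3/4}$, we obtain for large $n$
\begin{equation}\label{Xv}
\big|\sqrt{X_j(v)}-v_j\big|\le\tfrac14,\qquad j\ge0,\quad v\in\mathcal V .
\end{equation}
In particular, $\|W_v^{(t+1)}\|\le3M_t$, where $M_t=\bar m_{t+1}^{1/2}$ are the
weights (b).

\begin{lemma}\label{lm72}
For each large $n$ there are $s\in(0,\frac16]$ and $v\in\mathcal V$ such that
all the $\beta_j$ vanish for $V=sW_v'$.
\end{lemma}

\begin{proof}
For $j\ge1$ put
\[
q_j(v):=\frac{Q_{j-1}(sW_v')}{s^2\bar m_j}-\big(X_j(v)-X_{j-2}(v)\big).
\]
Lemma~\ref{lm62} applies to $V=zW_v'$ for complex $|z|\le\frac13$, and the main
term in \eqref{QU} is quadratic in $z$. By the Cauchy estimate in $z$, the terms
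of degree at least three in $Q_N(sW_v')$ have a sum of modulus at most
$C_ns^3\eta_NM_N^2$, where $C_n$ depends only on $n$. For $N\le2$ this is clear
if we set $\eta_0:=1$. Since $\sum\eta_N<\infty$, Lemma~\ref{lm71} yields
\[
\sum_{j\ge1}|q_j(v)|\le Cn^{-1/3}+C_ns\le\tfrac14,\qquad v\in\mathcal V,
\]
provided we first take $n$ large and then $s$ small.

Define $X^*_{-1}=X^*_0:=1$ and $X^*_j:=X^*_{j-2}-q_j(v)$. Then
$|X_j^*-1|\le\frac14$. By \eqref{Xv}, the map
\[
v_j\mapsto v_j-\sqrt{X_j(v)}+\sqrt{X_j^*(v)},\qquad j\ge0,
\]
sends $\mathcal V$ into itself. It is continuous in the product topology, in
which $\mathcal V$ is compact and convex. By the Schauder--Tychonoff theorem it
has a fixed point. At this point $X_j=X_j^*$ for all $j$, which means that
$Q_N=0$ for all $N\ge0$.

The functions $\phi^2$ and $\chi^2$ are even in $\z$, and $\phi\chi$ is odd. So
the equation for $c$ is invariant under
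$(h,\z,u_1,u_2)\mapsto(-h,-\z,u_1,-u_2)$, and $\beta_j=0$ for even $j$. Also
$\beta_1=\int V=0$. Finally, $Q_N$ equals $\beta_{2N+3}$ plus a linear
combination of the preceding $\beta_j$. By induction all the $\beta_j$ vanish.
\end{proof}

Fix $n$ and $V$ as in Lemma~\ref{lm72}, so that $\sigma^+=0$. It remains to find
the sign of $F_+$ for $h=1/\Omega_{N+1}$ as $N\to\infty$. By \eqref{res},
\eqref{wt} and Lemma~\ref{lm62},
$\|r_N+h^{N+1}\p_\z U\|=o(h^{N+1}M_N)$. Also $c_R=e_1+o(1)$ uniformly on
$[-x_0,x_0]$. We substitute this into \eqref{exact} and integrate by parts to
remove all the derivatives from $V$. This gives
\begin{equation}\label{last}
h^{-1}c_R\wedge c_L=\int_\R V\cos\frac xh\di x
+h^2\int_\R V(x)\,(\phi^2)_1\Big(\frac xh\Big)\di x+o(h^NM_N).
\end{equation}
By \eqref{Wj} and the Cauchy--Schwarz inequality on $[-n,n]$, the first integral
equals
\[
h^N\int_\R W^{(N+1)}\sin\Big(\frac xh+\frac{\pi(N+1)}2\Big)\di x
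=s\sqrt n\,h^NM_N\Big(\frac{(-1)^{N+1}v_{N+1}}{\sqrt2}\int_\R G\di x
+\epsilon_{n,N}\Big),
\]
where $\epsilon_{n,N}\to0$ as $n\to\infty$, uniformly in $N$, $s$ and $v$.

For the second term in \eqref{last} we use the bound
$|\hat V(\omega)|\le3s\sqrt{2n}\,M_t|\omega|^{-t}$. With $t=N-2$ it shows that
the frequency $\frac1n$ contributes at most
\[
Cnh^2s\sqrt n\,M_{N-2}(nh)^{N-2}\le Cn^{-1/2}\cdot s\sqrt n\,h^NM_N,
\]
because $M_N=dn^{N-1/2}M_{N-2}$. With $t=N$ it shows that the other frequencies
contribute at most $C_n2^Nh^2\cdot h^NM_N$. This is $o(h^NM_N)$, since
$h^2\le n^{-N}$.

Thus, if $n$ was chosen large enough, the first integral dominates in
\eqref{last} for all large $N$. By \eqref{det}, $F_+$ has the sign $(-1)^{N+1}$
at $\e=2\pi n/\Omega_{N+1}$. By Theorem~\ref{th2}, $F_->0$ for all small $\e$.
So by Theorem~\ref{th1} the $n$-th lacuna contains exactly one eigenvalue for
large odd $N$, and exactly two for large even $N$. This completes the proof of
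Theorem~\ref{th5}.

\end{document}
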